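\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}

\usepackage{amssymb,amsmath}

\def\Oh{\mathcal{O}}
\def\EC{{\mathcal E}_{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Zero-point energy for a cylinder of elliptical section at all ellipticities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir energy of a perfectly conducting cylindrical shell of elliptical section is studied analytically over the whole range of the ellipticity $e$. We show that its expansion in $e$ converges for all $e<1$, and obtain the $e^{4}$ and $e^{6}$ terms as integrals of Bessel functions. At fixed cross-sectional area, the energy is proved to decrease strictly with $e$. For semiaxes $a\gg b$ it diverges as $-a^{2}/b^{4}$, with a coefficient given exactly by parabolic cylinder functions. This corrects the law $-a/b^{3}$ proposed in the literature.
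\end{abstract}

\maketitle

\section{Introduction}

A conducting wall shifts the frequencies of the electromagnetic field, and the finite part of the resulting change in zero-point energy is the Casimir energy of the wall~\cite{M,BMM}. For a single shell this quantity is known in very few geometries, and little has been proved about its dependence on shape. One solved case is the infinite circular cylinder of radius $a$, whose energy per unit length is $-C_{0}/a^{2}$, with $C_{0}\approx0.01356$~\cite{DRM,GR}.

The simplest departure from that case is an elliptical section, with semiaxes $a\ge b$ and ellipticity $e=(1-b^{2}/a^{2})^{1/2}$. Kitson and Romeo~\cite{KR} found the energy per unit length to be
\begin{equation}
\label{KRresult}
\EC(e)=-\frac{C_{0}}{a^{2}}\left[1+\frac{1}{2}\,e^{2}+\Oh\left(e^{4}\right)\right].
\end{equation}
At this order only the area of the section matters, so the first true effect of shape lies in the quartic term. They left that term undetermined, and doubted that the series converges throughout $0\le e<1$.

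Straley, White and Kolomeisky~\cite{SWK} later used a device of Klich~\cite{Kl} to write $\EC(e)$ as a multiple scattering series of the Balian--Duplantier type~\cite{BD}. They showed that its first term vanishes and that the others are negative, and they evaluated it by Monte Carlo integration. From the numerical values they concluded that the circle has the highest energy, and that $\EC$ diverges like $-a/b^{3}$ as $e\to1$, as it would for two parallel strips. Elliptic and parabolic cylinders have also been studied in interaction with other bodies~\cite{Gr,GSE}, where the self-energy plays no part.

Starting from the series of Ref.~\cite{SWK}, we derive three results which appear to be new. First, the expansion~(\ref{KRresult}) converges for every $e<1$, and we find its next two terms. Second, at fixed cross-sectional area the energy is a strictly decreasing function of $e$. Third, the divergence at $e\to1$ is of order $a^{2}/b^{4}$ instead of $a/b^{3}$, and we find its coefficient.

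Sec.~\ref{modes} recalls the mode conditions and expresses them through an integral operator. The ellipticity expansion is treated in Sec.~\ref{energy}, monotonicity in Sec.~\ref{averaging} and the flat limit in Sec.~\ref{flat}. Sec.~\ref{conclusions} contains the conclusions. The properties of the operator needed along the way are proved in an appendix. We set $\hbar=c=1$.

\section{Mode conditions on a perfectly conducting shell}
\label{modes}

\subsection{Interior and exterior modes}

We use elliptic coordinates $x=f\cosh\xi\cos\eta$, $y=f\sinh\xi\sin\eta$, with $f=ae$. The shell lies at $\xi=\xi_{0}$, where $\cosh\xi_{0}=1/e$. A convenient measure of its deformation is
\begin{equation}
\label{delta}
\delta=\frac{a-b}{a+b}=\exp\left(-2\xi_{0}\right)=\frac{e^{2}}{4}+\frac{e^{4}}{8}+\Oh\left(e^{6}\right).
\end{equation}
The TM and TE modes obey the 2-D Helmholtz equation with Dirichlet and Neumann conditions, respectively. At imaginary transverse wave number $i\kappa$, the equation $(\nabla^{2}-\kappa^{2})U=0$ separates. Its periodic angular solutions $\Theta_{j}(\eta)$ are the even and odd Mathieu functions, which form an orthonormal basis of $L^{2}(0,2\pi)$. Let ${\mathcal I}_{j}(\xi)$ and ${\mathcal K}_{j}(\xi)$ be the regular and the decaying radial solutions, normalized by ${\mathcal I}_{j}'{\mathcal K}_{j}-{\mathcal I}_{j}{\mathcal K}_{j}'=1$.

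The interior and exterior TM conditions are the vanishing of ${\mathcal I}_{j}$ and ${\mathcal K}_{j}$ at $\xi_{0}$, and the TE conditions are the vanishing of their derivatives~\cite{KR}. By the Wronskian relation, the four families combine into the single function~\cite{SWK}
\begin{equation}
\label{Delta}
\Delta(\kappa)=\prod_{j}\left(-4\,{\mathcal I}_{j}{\mathcal K}_{j}{\mathcal I}_{j}'{\mathcal K}_{j}'\right)_{\xi=\xi_{0}}=\prod_{j}\left(1-\Lambda_{j}^{2}\right),\qquad\Lambda_{j}=-\left({\mathcal I}_{j}{\mathcal K}_{j}\right)'(\xi_{0}).
\end{equation}

\subsection{Boundary operator}

For two points $\eta,\eta'$ of the ellipse, put $\varphi=(\eta+\eta')/2$ and $\beta=(\eta-\eta')/2$. Their distance is $r=2\rho(\varphi)|\sin\beta|$, where
\begin{equation}
\rho^{2}(\varphi)=a^{2}\sin^{2}\varphi+b^{2}\cos^{2}\varphi=f^{2}\left(\sinh^{2}\xi_{0}+\sin^{2}\varphi\right).
\end{equation}
The Mathieu expansion of the free Green function, equation~(35) of Ref.~\cite{SWK}, states that
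\begin{equation}
\label{addition}
\frac{1}{2\pi}\int_{0}^{2\pi}d\eta'\,K_{0}(\kappa r)\,\Theta_{j}(\eta')={\mathcal I}_{j}(\xi_{0})\,{\mathcal K}_{j}(\xi_{0})\,\Theta_{j}(\eta).
\end{equation}
Following that reference, we differentiate with respect to $\xi_{0}$ at fixed $f$. The $\Lambda_{j}$ are then seen to be the eigenvalues of the operator $H$ on $L^{2}(0,2\pi)$ with kernel
\begin{equation}
\label{H}
H(\eta,\eta')=\frac{w}{2\pi}\,g\left(\frac{4t\sin^{2}\beta}{w}\right),\qquad g(u)=\sqrt{u}\,K_{1}\left(\sqrt{u}\right),\qquad t=\kappa^{2}ab,
\end{equation}
where
\begin{equation}
\label{w}
w=\frac{\partial\ln\rho}{\partial\xi_{0}}=\frac{ab}{\rho^{2}(\varphi)}=\frac{1-\delta^{2}}{1-2\delta\cos2\varphi+\delta^{2}}.
\end{equation}
This kernel is symmetric, continuous and positive at every point, and $\Delta=\det(1-H^{2})$. At fixed $t$, the shape enters only through the Poisson kernel $w$.

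For a circle, $w=1$. We call the corresponding operator $H_{0}$. Its eigenfunctions are $\exp(in\eta)$, $n\in{\mathbb Z}$, with eigenvalues
\begin{equation}
\label{lambda}
\lambda_{n}(t)=\frac{1}{\pi}\int_{0}^{\pi}d\beta\,g\left(4t\sin^{2}\beta\right)\cos2n\beta=-2t\frac{d}{dt}\left[I_{n}\left(\sqrt{t}\right)K_{n}\left(\sqrt{t}\right)\right].
\end{equation}
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{2}$ for the Hilbert--Schmidt norm. Appendix~\ref{norms} shows that, for every ellipse and every $\kappa>0$,
\begin{equation}
\label{bounds}
\|H\|\le\lambda_{0}\left(k^{2}\right)<1,\qquad\Tr H^{2}\le\frac{3\pi^{2}}{64\,k},\qquad k=\frac{\kappa b^{2}}{a}.
\end{equation}
The length $b^{2}/a$ is the radius of curvature at the ends of the major axis.

\section{Zeta-regularized energy}
\label{energy}

The regularized energy per unit length is half the sum of $\omega^{-s}$ over all modes, continued to $s=-1$. After integration over the axial wave number, the usual contour representation of the mode sum~\cite{GR,KR}, taken along the imaginary axis, reads
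\begin{equation}
\label{zeta}
{\mathcal E}(s)=-\frac{1}{2\sqrt{\pi}\,\Gamma\left(\frac{s}{2}\right)\Gamma\left(\frac{1-s}{2}\right)}\int_{0}^{\infty}d\kappa\,\kappa^{-s}\ln\Delta(\kappa),\qquad0<s<1.
\end{equation}
The prefactor equals $1/(4\pi)$ at $s=-1$. We write $-\ln\Delta=\Tr H^{2}+\Tr F(H)$, with
\begin{equation}
F(\lambda)=-\ln\left(1-\lambda^{2}\right)-\lambda^{2}=\sum_{m=2}^{\infty}\frac{\lambda^{2m}}{m}.
\end{equation}
In the variable $v=\kappa r$, the contribution of $\Tr H^{2}$ factorizes:
\begin{equation}
\int_{0}^{\infty}d\kappa\,\kappa^{-s}\Tr H^{2}=\frac{1}{\pi^{2}}\int_{0}^{\infty}dv\,v^{2-s}K_{1}^{2}(v)\int_{0}^{\pi}d\varphi\,w^{2}(2\rho)^{s-1}\;\frac{\sqrt{\pi}\,\Gamma\left(\frac{s}{2}\right)}{\Gamma\left(\frac{s+1}{2}\right)}.
\end{equation}
It vanishes at $s=-1$ because of the last denominator.

The other contribution needs no continuation. Appendix~\ref{gfun} gives $1-\lambda_{0}(t)\ge\mbox{const}\times t$ for $t\le1$, and $\lambda_{0}(t)=\Oh(t^{-1/2})$ for large $t$. Together with~(\ref{bounds}) and $\Tr H^{2}\le\max w^{2}$, this makes $\Tr F(H)$ of order $|\ln\kappa|$ at the origin and of order $\kappa^{-3}$ at infinity. Therefore,
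\begin{equation}
\label{EC}
\EC(e)=-\frac{C(\delta)}{ab},\qquad C(\delta)=\frac{1}{8\pi}\int_{0}^{\infty}dt\,\Tr F(H).
\end{equation}
This is the series found in Ref.~\cite{SWK} with an exponential cutoff. Everything below is deduced from it. For the circle,
\begin{equation}
\label{Wm}
C_{0}=C(0)=\sum_{m=2}^{\infty}W_{m},\qquad W_{m}=\frac{1}{8\pi m}\int_{0}^{\infty}dt\,\Tr H_{0}^{2m}>0.
\end{equation}

\subsection{Convergence of the ellipticity expansion}
\label{convergence}

Keep $t>0$ and let $\delta$ be complex, with $|\delta|<1$. Then $\tau=(1+\delta)/(1-\delta)$ has positive real part, and
\begin{equation}
\frac{1}{w}=\tau\sin^{2}\varphi+\tau^{-1}\cos^{2}\varphi.
\end{equation}
On a disk $|\delta|\le\delta_{1}<1$, both $\re\tau$ and $\re\tau^{-1}$ are bounded below by some $\alpha>0$, and so is $\re(1/w)$. Since $|g(u)|\le g(\re u)$, the modulus of the kernel~(\ref{H}) is at most $g(4\alpha t\sin^{2}\beta)/(2\pi\alpha)$. Thus $H$ is a holomorphic family of Hilbert--Schmidt operators, with
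\begin{equation}
\label{cbounds}
\|H\|\le\frac{\lambda_{0}(\alpha t)}{\alpha},\qquad\|H\|_{2}^{2}\le\frac{\lambda_{0}(\alpha t)}{\alpha^{2}}.
\end{equation}
The Fredholm determinant obeys $|\det(1-H^{2})|\le\exp\|H\|_{2}^{2}$ and depends holomorphically on $H$~\cite{Si}. Hence
\begin{equation}
{\mathcal D}(\delta,t)=\det\left(1-H^{2}\right)\exp\left(\Tr H^{2}\right)
\end{equation}
is holomorphic in $\delta$, and $\ln|{\mathcal D}|\le2/\alpha^{2}$.

Appendix~\ref{complex} shows that $\pm1$ are never eigenvalues of $H$. So ${\mathcal D}$ has no zeros in the unit disk, and it has a holomorphic logarithm there which equals $-\Tr F(H)$ for real $\delta$. The Borel--Carath\'eodory inequality~\cite{Ti} gives, for $|\delta|\le\delta_{2}<\delta_{1}$,
\begin{equation}
\left|\ln{\mathcal D}(\delta,t)\right|\le\frac{2\delta_{2}}{\delta_{1}-\delta_{2}}\,\frac{2}{\alpha^{2}}+\frac{\delta_{1}+\delta_{2}}{\delta_{1}-\delta_{2}}\,\Tr F(H_{0}).
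\end{equation}
The right side is integrable over any bounded range of $t$. For large $t$, equation~(\ref{cbounds}) gives $\|H\|\le1/2$, so the power series of $F$ applies and
\begin{equation}
\left|\ln{\mathcal D}(\delta,t)\right|\le\|H\|^{2}\|H\|_{2}^{2}=\Oh\left(t^{-3/2}\right),
\end{equation}
uniformly in $|\delta|\le\delta_{1}$. We conclude that $C(\delta)=-(8\pi)^{-1}\int_{0}^{\infty}dt\,\ln{\mathcal D}$ is holomorphic for $|\delta|<1$ and may be expanded under the integral sign.

The shift $\eta\to\eta+\pi/2$ reverses the sign of $\delta$ in~(\ref{H}), so $C$ is even:
\begin{equation}
\label{series}
\EC(e)=-\frac{1}{ab}\sum_{l=0}^{\infty}C_{l}\,\delta^{2l},\qquad0\le\delta<1.
\end{equation}
To return to the ellipticity, note that $\tau=a/b=(1-e^{2})^{-1/2}$ and
\begin{equation}
a^{2}\EC=-\tau\,C\left(\frac{\tau-1}{\tau+1}\right).
\end{equation}
The condition $\re\tau>0$ holds in the whole complex $e^{2}$ plane cut along $[1,\infty)$. Hence $a^{2}\EC$ is holomorphic there, and \emph{the ellipticity expansion~(\ref{KRresult}) converges to the energy for all $0\le e<1$}.

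\subsection{Fourth and sixth orders}

Put $u=4t\sin^{2}\beta$. The dependence of the kernel on $w$ is governed by
\begin{equation}
\label{wder}
\frac{\partial}{\partial w}\left[w\,g\left(\frac{u}{w}\right)\right]=g\left(\frac{u}{w}\right)-\frac{u}{w}\,g'\left(\frac{u}{w}\right),\qquad\frac{\partial^{2}}{\partial w^{2}}\left[w\,g\left(\frac{u}{w}\right)\right]=\frac{u^{2}}{w^{3}}\,g''\left(\frac{u}{w}\right).
\end{equation}
Inserting $w=1+2\delta\cos2\varphi+2\delta^{2}\cos4\varphi+\cdots$, we find $H=H_{0}+\delta H_{1}+\delta^{2}H_{2}+\cdots$, with
\begin{align}
2\pi H_{1}&=2\cos2\varphi\left[g(u)-ug'(u)\right],\\
2\pi H_{2}&=2\cos4\varphi\left[g(u)-ug'(u)\right]+\left(1+\cos4\varphi\right)u^{2}g''(u).
\end{align}
By~(\ref{lambda}), $g(u)=\sum_{n}\lambda_{n}(t)\exp[in(\eta-\eta')]$, and $u\,\partial_{u}$ acts as $t\,\partial_{t}$. In the Fourier basis, the nonzero elements of $H_{1}$ and the diagonal elements of $H_{2}$ are therefore
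\begin{equation}
\left(H_{1}\right)_{n+1,n-1}=\left(H_{1}\right)_{n-1,n+1}=\lambda_{n}-t\lambda_{n}',\qquad\left(H_{2}\right)_{n,n}=t^{2}\lambda_{n}'',
\end{equation}
where primes on $\lambda_{n}$ denote derivatives with respect to $t$. For $p=2m$, the coefficient of $\delta^{2}$ in $\Tr H^{p}$ is
\begin{equation}
\label{second}
p\Tr\left(H_{0}^{p-1}H_{2}\right)+\frac{p}{2}\sum_{j=0}^{p-2}\Tr\left(H_{0}^{j}H_{1}H_{0}^{p-2-j}H_{1}\right)=p\sum_{n}\left[t^{2}\lambda_{n}^{p-1}\lambda_{n}''+\left(\lambda_{n}-t\lambda_{n}'\right)^{2}\frac{\lambda_{n+1}^{p-1}-\lambda_{n-1}^{p-1}}{\lambda_{n+1}-\lambda_{n-1}}\right].
\end{equation}
The quotient is read as a derivative when its two arguments coincide. At fixed $t$ we have $\|H_{0}\|<1$, so the series $\sum_{m\ge2}\Tr H^{2m}/m$ converges uniformly for small complex $\delta$ and can be expanded term by term. Summing the geometric series, we obtain
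\begin{equation}
\label{C1}
C_{1}=\frac{1}{4\pi}\int_{0}^{\infty}dt\sum_{n=-\infty}^{\infty}\left\{\frac{t^{2}\lambda_{n}^{3}\lambda_{n}''}{1-\lambda_{n}^{2}}+\left(\lambda_{n}-t\lambda_{n}'\right)^{2}\left[\frac{1+\lambda_{n-1}\lambda_{n+1}}{\left(1-\lambda_{n-1}^{2}\right)\left(1-\lambda_{n+1}^{2}\right)}-1\right]\right\}.
\end{equation}
This integral involves only the Bessel functions in~(\ref{lambda}), and it converges without subtractions.

Its sign can be found without evaluating it. The second term on the right of~(\ref{second}) is nonnegative, because $p-1$ is odd. For the first term, note that $\Tr H_{0}^{p}$ is the average over $\eta_{1},\ldots,\eta_{p}$ of
\begin{equation}
G(t)=\prod_{j=1}^{p}g_{j}(t),\qquad g_{j}(t)=g\left(4t\sin^{2}\frac{\eta_{j}-\eta_{j+1}}{2}\right),\qquad\eta_{p+1}=\eta_{1}.
\end{equation}
Likewise, $p\sum_{n}\lambda_{n}^{p-1}\lambda_{n}''$ is the average of $G\sum_{j}g_{j}''/g_{j}$. By Appendix~\ref{gfun}, $(g_{j}'/g_{j})^{2}\le g_{j}''/g_{j}$, and so
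\begin{equation}
\frac{G''}{G}=\sum_{j}\frac{g_{j}''}{g_{j}}+\sum_{i\ne j}\frac{g_{i}'g_{j}'}{g_{i}g_{j}}\le p\sum_{j}\frac{g_{j}''}{g_{j}}.
\end{equation}
Two integrations by parts give $\int_{0}^{\infty}dt\,t^{2}G''=2\int_{0}^{\infty}dt\,G$ unless all the angles coincide. The term of order $p=2m$ thus contributes at least $2W_{m}/p$ to $C_{1}$, and
\begin{equation}
\label{C1bound}
C_{1}\ge\sum_{m=2}^{\infty}\frac{W_{m}}{m}>0.
\end{equation}
With the values $W_{2}\approx0.00758$, $W_{3}\approx0.00226$ and $W_{4}\approx0.00108$ reported in Ref.~\cite{SWK}, the first three terms of this bound add up to about $0.0048$.

Equations~(\ref{delta}) and~(\ref{series}) now extend~(\ref{KRresult}) by two orders:
\begin{equation}
\label{expansion}
\EC(e)=-\frac{1}{a^{2}}\left[C_{0}+\frac{C_{0}}{2}\,e^{2}+\frac{6C_{0}+C_{1}}{16}\,e^{4}+\frac{10C_{0}+3C_{1}}{32}\,e^{6}+\Oh\left(e^{8}\right)\right].
\end{equation}
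In terms of the mean radius $R=(a+b)/2$ used in Ref.~\cite{KR}, we have $ab=R^{2}(1-\delta^{2})$ and
\begin{equation}
\EC(e)=-\frac{1}{R^{2}}\left[C_{0}+\frac{C_{0}+C_{1}}{16}\left(e^{4}+e^{6}\right)+\Oh\left(e^{8}\right)\right].
\end{equation}
The agreement with a circle of radius $R$, observed in that reference, therefore ends exactly at fourth order.

\section{Rotational averaging}
\label{averaging}

Averaging over rotations was used by Laugesen and Siudeja~\cite{LS} to compare sums of interior Laplace eigenvalues of a symmetric domain with those of its linear images. Here a related idea is applied to the kernel~(\ref{H}).

For $\zeta=\delta\exp(i\theta)$ with $0\le\delta<1$, let $H_{\zeta}$ be the operator obtained by replacing $w$ with
\begin{equation}
w_{\zeta}(\varphi)=\re\frac{1+\zeta\exp(2i\varphi)}{1-\zeta\exp(2i\varphi)}=w\left(\varphi+\frac{\theta}{2}\right).
\end{equation}
Unlike the continuation in Sec.~\ref{convergence}, this keeps the kernel real, symmetric and positive. It amounts to shifting $\eta$ by $\theta/2$, so the spectrum of $H_{\zeta}$ depends only on $|\zeta|$.

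Let a bar denote the average over a circle with center $\zeta_{0}$ lying inside the unit disk. Since $w_{\zeta}$ is harmonic in $\zeta$, we have $\overline{w_{\zeta}}=w_{\zeta_{0}}$. By~(\ref{wder}) and $g''>0$, the kernel is a convex function of $w$. Jensen's inequality then gives
\begin{equation}
0<H_{\zeta_{0}}(\eta,\eta')\le\overline{H}(\eta,\eta'),\qquad\overline{H}=\overline{H_{\zeta}}.
\end{equation}
The trace of a power is an integral of a product of kernels, so
\begin{equation}
\label{step1}
\Tr H_{\zeta_{0}}^{2m}\le\Tr\overline{H}^{\,2m}.
\end{equation}
Next, let $|j\rangle$ be an orthonormal eigenbasis of $\overline{H}$. We use the convexity of $\lambda^{2m}$ twice, first for the average over $\zeta$ and then for the spectral measure of $H_{\zeta}$ in the state $|j\rangle$:
\begin{equation}
\label{step2}
\Tr\overline{H}^{\,2m}=\sum_{j}\left(\,\overline{\langle j|H_{\zeta}|j\rangle}\,\right)^{2m}\le\sum_{j}\overline{\langle j|H_{\zeta}|j\rangle^{2m}}\le\overline{\Tr H_{\zeta}^{2m}}.
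\end{equation}
Combining~(\ref{step1}) and~(\ref{step2}), summing over $m$ with weights $1/m$ and integrating over $t$, we obtain $C(|\zeta_{0}|)\le\overline{C(|\zeta|)}$.

Thus $C(|\zeta|)$ is subharmonic. It is smooth by~(\ref{series}), so its Laplacian is nonnegative:
\begin{equation}
\label{subharmonic}
\frac{d}{d\delta}\left[\delta\,C'(\delta)\right]\ge0,\qquad0<\delta<1.
\end{equation}
Equivalently, $C$ is a convex function of $\xi_{0}$. Near the origin $\delta\,C'=2C_{1}\delta^{2}+\cdots$, which is positive by~(\ref{C1bound}). Equation~(\ref{subharmonic}) then gives $C'(\delta)>0$ on the whole interval. In other words,
\begin{equation}
\label{monotone}
\left(\frac{\partial\EC}{\partial e}\right)_{ab}<0,\qquad\EC(e)<-\frac{C_{0}}{ab},\qquad0<e<1.
\end{equation}
\emph{Among elliptical sections of given area, the energy decreases strictly with the ellipticity, and the circle is the unique maximum.}

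The same follows at fixed $a$, at fixed $R$ and at fixed perimeter, since each of these lengths divided by $\sqrt{ab}$ increases with $e$. The area is the borderline constraint. If $a^{1-\gamma}b^{1+\gamma}$ is held fixed for some $\gamma>0$, the energy is proportional to $-(b/a)^{\gamma}C(\delta)=-C_{0}(1-2\gamma\delta+\cdots)$, and the circle is no longer a maximum.

\section{Large ellipticity}
\label{flat}

\subsection{Reduction to the vertices}

Let $\epsilon=b/a$. In terms of the variable $k$ of~(\ref{bounds}), for which $t=k^{2}/\epsilon^{3}$, equation~(\ref{EC}) becomes
\begin{equation}
\label{scaled}
-\frac{b^{4}}{a^{2}}\,\EC=\frac{1}{4\pi}\int_{0}^{\infty}dk\sum_{m=2}^{\infty}\frac{k}{m}\Tr H^{2m}.
\end{equation}
By~(\ref{bounds}),
\begin{equation}
\label{dominant}
\frac{k}{m}\Tr H^{2m}\le\frac{3\pi^{2}}{64\,m}\left[\lambda_{0}\left(k^{2}\right)\right]^{2m-2}.
\end{equation}
The right side does not depend on $\epsilon$. Its sum over $m\ge2$ is $\Oh(|\ln k|)$ for small $k$ and $\Oh(k^{-2})$ for large $k$, hence integrable. By dominated convergence, the limit $\epsilon\to0$ in~(\ref{scaled}) can be taken at fixed $k$ and $m$.

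On the half ellipse $|\eta|<\pi/2$, put $\eta=\epsilon\chi$ and $\sigma=(\chi+\chi')/2$. The kernel with respect to $d\chi'$ is $\epsilon H$. From $|\sin x|\le|x|$ we get
\begin{equation}
\epsilon w=\frac{\epsilon^{2}}{\epsilon^{2}+(1-\epsilon^{2})\sin^{2}(\epsilon\sigma)}\ge\frac{1}{1+\sigma^{2}},\qquad\frac{4t\sin^{2}\beta}{w}\le k^{2}(\chi-\chi')^{2}\left(1+\sigma^{2}\right).
\end{equation}
As $g$ is decreasing, it follows that $\epsilon H\ge P$ at every pair of such points, where
\begin{equation}
\label{P}
P(\chi,\chi')=\frac{g\left(k^{2}(\chi-\chi')^{2}(1+\sigma^{2})\right)}{2\pi\left(1+\sigma^{2}\right)}.
\end{equation}
The other half ellipse obeys the same inequality, since $H$ is unchanged when both angles are shifted by $\pi$. We regard $P$ as an operator on $L^{2}({\mathbb R})$. Appendix~\ref{norms} shows that it is Hilbert--Schmidt and that
\begin{equation}
\label{HSlimit}
\lim_{\epsilon\to0}\|H\|_{2}^{2}=2\|P\|_{2}^{2}.
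\end{equation}

Let $B$ be the operator which acts on each half ellipse as $P$ restricted to $|\chi|,|\chi'|<\pi/(2\epsilon)$, and does not connect the halves. These restrictions tend to $P$ in Hilbert--Schmidt norm, so $\Tr B^{2m}\to2\Tr P^{2m}$ for every $m\ge1$. The kernels satisfy $0\le B\le H$, which implies
\begin{equation}
\|H-B\|_{2}^{2}\le\|H\|_{2}^{2}-\|B\|_{2}^{2}\longrightarrow0.
\end{equation}
Since $|\Tr H^{2m}-\Tr B^{2m}|\le2m\|H\|_{2}^{2m-1}\|H-B\|_{2}$, we find $\Tr H^{2m}\to2\Tr P^{2m}$. Therefore,
\begin{equation}
\label{Cinf0}
\lim_{e\to1}\left(-\frac{b^{4}}{a^{2}}\,\EC\right)=C_{\infty}=\frac{1}{2\pi}\int_{0}^{\infty}dk\,k\Tr F(P),
\end{equation}
and $C_{\infty}$ is finite by~(\ref{dominant}).

\subsection{Parabolic cylinder functions}

The operator $P$ is the analogue of $H$ for a parabola. In parabolic coordinates $x+iy=(\chi+i\mu)^{2}/2$, with $\mu\ge0$, two points with the same $\mu$ are at distance $r=|\chi-\chi'|(\sigma^{2}+\mu^{2})^{1/2}$. Thus
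\begin{equation}
P=-\frac{1}{2\pi}\left.\frac{\partial}{\partial\mu}K_{0}(kr)\right|_{\mu=1}.
\end{equation}
The equation $(\nabla^{2}-k^{2})U=0$ separates in these coordinates~\cite{MF,GSE}. In terms of the parabolic cylinder functions $D_{\nu}$, the angular solutions are $D_{n}(\sqrt{2k}\,\chi)$, $n=0,1,\ldots$, which are complete in $L^{2}({\mathbb R})$. The regular and the decaying radial solutions are $i^{-n}D_{n}(iz)$ and $D_{-n-1}(z)$, where $z=\sqrt{2k}\,\mu$, and they have unit Wronskian in $z$.

The Green function expansion~\cite{MF,GSE} then gives the counterpart of~(\ref{addition}): at fixed $\mu$, the kernel $K_{0}(kr)/(2\pi)$ has eigenvalues $i^{-n}D_{n}(iz)D_{-n-1}(z)/\sqrt{2k}$. The eigenvalues of $P$ are therefore
\begin{equation}
p_{n}(z)=-\frac{d}{dz}\left[i^{-n}D_{n}(iz)\,D_{-n-1}(z)\right],\qquad z=\sqrt{2k},
\end{equation}
and~(\ref{Cinf0}) becomes
\begin{equation}
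\label{Cinf}
C_{\infty}=-\frac{1}{4\pi}\int_{0}^{\infty}dz\,z^{3}\sum_{n=0}^{\infty}\left[\ln\left(1-p_{n}^{2}(z)\right)+p_{n}^{2}(z)\right].
\end{equation}
Every $n$ contributes positively. For $n=0$, the integral representation of $D_{-1}$ and Jensen's inequality give
\begin{equation}
p_{0}(z)=\int_{0}^{\infty}dv\,v\exp\left(-\frac{v^{2}}{2}-zv\right)\ge\exp\left(-z\sqrt{\frac{\pi}{2}}\right).
\end{equation}
Keeping only this eigenvalue and expanding the logarithm, we get
\begin{equation}
\label{Cinfbound}
C_{\infty}\ge\frac{3}{8\pi^{3}}\sum_{m=2}^{\infty}\frac{1}{m^{5}}>4.4\times10^{-4}.
\end{equation}
Hence $C_{\infty}$ is finite and nonzero, and
\begin{equation}
\label{flatlaw}
\EC(e)\sim-C_{\infty}\,\frac{a^{2}}{b^{4}}=-\frac{C_{\infty}}{a^{2}\left(1-e^{2}\right)^{2}},\qquad e\to1.
\end{equation}
In particular, the radius of convergence of the ellipticity expansion is exactly one.

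\section{Conclusions}
\label{conclusions}

Equations~(\ref{expansion}), (\ref{monotone}) and~(\ref{flatlaw}) describe the Casimir energy of an elliptical shell from the circle to the flat limit. The perturbative result of Ref.~\cite{KR} is the beginning of a series which converges for every ellipse, and the single constant~(\ref{C1}) fixes its next two terms. The maximality of the circle, inferred numerically in Ref.~\cite{SWK}, now follows from a monotonicity law at fixed cross-sectional area. The inequality behind it holds separately at each imaginary frequency and each order of scattering.

Equation~(\ref{flatlaw}) disagrees with the behavior $a^{2}\EC\propto-(1-e^{2})^{-3/2}$ proposed in Ref.~\cite{SWK}. The product $(1-e^{2})^{3/2}a^{2}|\EC|$, plotted there as free of the divergence, in fact grows like $C_{\infty}a/b$. This need not conflict with the Monte Carlo values at finite $a/b$. The failure of the strip picture can be understood heuristically. Applying the parallel plate formula to the local gap $2b(1-x^{2}/a^{2})^{1/2}$ gives an integral which diverges at $x=\pm a$. Cutting it off at a distance $b^{2}/a$ from the ends produces the order $a^{2}/b^{4}$. The derivation in Sec.~\ref{flat} shows that the two vertices do supply the whole leading term.

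The constants $C_{1}$ and $C_{\infty}$ have been given as convergent integrals, with the lower bounds~(\ref{C1bound}) and~(\ref{Cinfbound}), but have not been evaluated numerically. Our arguments also rely on the form~(\ref{w}) of the weight, which is special to the ellipse. They leave open whether the circle maximizes the energy among all smooth sections of given area.

\appendix

\section{Properties of the boundary operator}

\subsection{The function $g$}
\label{gfun}

The standard integral representation of $K_{1}$ gives
\begin{equation}
g(u)=\int_{0}^{\infty}dv\,\exp\left(-v-\frac{u}{4v}\right),\qquad\re u\ge0.
\end{equation}
So $g$ is continuous in this half-plane and holomorphic in its interior, with $g(0)=1$ and $|g(u)|\le g(\re u)$. For $u>0$ we have $g>0$, $g'<0$ and $g''>0$, and the Cauchy--Schwarz inequality gives $g'^{2}\le gg''$. The function and its derivatives decay exponentially in $\sqrt{u}$. We also use the standard integrals
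\begin{equation}
\label{gint}
\int_{0}^{\infty}dv\,g\left(v^{2}\right)=\frac{\pi}{2},\qquad\int_{0}^{\infty}dv\,g^{2}\left(v^{2}\right)=\frac{3\pi^{2}}{32}.
\end{equation}
By~(\ref{lambda}), $\lambda_{0}$ is convex and strictly decreasing, with $\lambda_{0}(0)=1$. Convexity, and the inequality $\sin\beta\ge2\beta/\pi$ on $[0,\pi/2]$, give respectively
\begin{equation}
1-\lambda_{0}(t)\ge\left[1-\lambda_{0}(1)\right]t\quad(t\le1),\qquad\lambda_{0}(t)\le\frac{\pi}{4\sqrt{t}}.
\end{equation}

\subsection{Norm estimates}
\label{norms}

Fix $\eta$ and let $\eta'$ run from $\eta$ to $\eta+2\pi$. The chord joining the two points has direction $(-a\sin\varphi,b\cos\varphi)$. Its angle $\psi$ with the tangent at $\eta$ runs from $0$ to $\pi$ and satisfies
\begin{equation}
d\psi=w\,d\varphi=\frac{w}{2}\,d\eta',\qquad\sin\psi=\frac{ab\,|\sin\beta|}{\rho(\eta)\rho(\varphi)}.
\end{equation}
Since $\rho\ge b$, we have $r=2\rho^{2}(\varphi)\rho(\eta)\sin\psi/(ab)\ge2(b^{2}/a)\sin\psi$. Consequently,
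\begin{equation}
\int_{0}^{2\pi}d\eta'\,H(\eta,\eta')=\frac{1}{\pi}\int_{0}^{\pi}d\psi\,g\left(\kappa^{2}r^{2}\right)\le\frac{1}{\pi}\int_{0}^{\pi}d\psi\,g\left(4k^{2}\sin^{2}\psi\right)=\lambda_{0}\left(k^{2}\right).
\end{equation}
The norm of an operator with a symmetric positive kernel is at most its largest row integral (Schur's test). This proves the first bound in~(\ref{bounds}).

Next, $\Tr H^{2}=\|H\|_{2}^{2}$ is the mean of $w^{2}g^{2}$ over $|\varphi|<\pi/2$ and $0<\beta<\pi/2$. Substitute $\tan\varphi=\epsilon\sigma$ and $\beta=\epsilon v$, with $\epsilon=b/a$. Then $w\,d\varphi=d\sigma/(1+\sigma^{2})$, and
\begin{equation}
\|H\|_{2}^{2}=\frac{2}{\pi^{2}}\int_{-\infty}^{\infty}d\sigma\,\frac{\nu}{1+\sigma^{2}}\int_{0}^{\pi/(2\epsilon)}dv\,g^{2}\left(\frac{4k^{2}\sin^{2}(\epsilon v)}{\epsilon^{2}\nu}\right),\qquad\nu=\epsilon w=\frac{1+\epsilon^{2}\sigma^{2}}{1+\sigma^{2}}\le1.
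\end{equation}
The integrand is at most $(1+\sigma^{2})^{-1}g^{2}(16k^{2}v^{2}/\pi^{2})$. Integrating this majorant with~(\ref{gint}) proves the second bound in~(\ref{bounds}). The same majorant allows the limit $\epsilon\to0$ to be taken under the integral:
\begin{equation}
\lim_{\epsilon\to0}\|H\|_{2}^{2}=\frac{2}{\pi^{2}}\int_{-\infty}^{\infty}\frac{d\sigma}{(1+\sigma^{2})^{2}}\int_{0}^{\infty}dv\,g^{2}\left(4k^{2}v^{2}\left(1+\sigma^{2}\right)\right).
\end{equation}
Setting $\chi=\sigma+v$ and $\chi'=\sigma-v$ in~(\ref{P}) identifies the right side as $2\|P\|_{2}^{2}$, which is~(\ref{HSlimit}).

\subsection{Complex ellipticity}
\label{complex}

We show that $\pm1$ are not eigenvalues of $H$ when $t>0$ and $\re\tau>0$. The method is the classical uniqueness argument for single-layer potentials~\cite{Kr}, here with complex coefficients. Define
\begin{equation}
A=\mbox{diag}\left(\tau^{-1},\tau\right),\qquad Q({\bf X})=\tau X_{1}^{2}+\tau^{-1}X_{2}^{2},\qquad{\bf n}(\eta)=(\cos\eta,\sin\eta),
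\end{equation}
so that $\re Q({\bf X})\ge\alpha|{\bf X}|^{2}$ for some $\alpha>0$. Suppose that $Hh=\Lambda h$ with $\Lambda=\pm1$. Then $h$ is continuous, because the kernel is. Consider
\begin{equation}
U({\bf x})=\frac{1}{2\pi}\int_{0}^{2\pi}d\eta'\,K_{0}\left(\sqrt{tQ}\right)h(\eta'),\qquad Q=Q\left({\bf x}-{\bf n}(\eta')\right).
\end{equation}
This function is continuous in the plane, and it decays exponentially together with its gradient. Off the unit circle it satisfies $\nabla\cdot A\nabla U=tU$. For real $\tau$ this follows by rescaling the axes, and for complex $\tau$ by analyticity of the kernel.

At ${\bf x}=(1+d)\,{\bf n}(\eta)$, with $d\ne0$ small, the identity $A\nabla Q({\bf X})=2{\bf X}$ gives the radial flux
\begin{equation}
\label{flux}
{\bf n}\cdot A\nabla U=-\frac{1}{2\pi}\int_{0}^{2\pi}d\eta'\,\frac{2\sin^{2}\beta+d}{Q}\,g(tQ)\,h(\eta'),\qquad|Q|\ge\alpha\left[d^{2}+4(1+d)\sin^{2}\beta\right].
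\end{equation}
The part with numerator $2\sin^{2}\beta$ has a bounded integrand. Since $Q\to4\sin^{2}\beta/w$ as $d\to0$, this part tends to $-(Hh)(\eta)/2$.

In the part with numerator $d$, take $|\eta'-\eta|\le\pi$ and put $\eta'=\eta-vd$. The new integrand is bounded by a constant times $1/(1+v^{2})$, so this part tends to
\begin{equation}
-\sgn(d)\,\frac{h(\eta)}{2\pi}\int_{-\infty}^{\infty}\frac{dv}{Q\left({\bf n}+v\,{\bf n}^{\perp}\right)}=-\frac{1}{2}\sgn(d)\,h(\eta),
\end{equation}
where ${\bf n}^{\perp}=d{\bf n}/d\eta$. The last integral equals $\pi$ for real $\tau$, because $Q$ has unit determinant, and hence for $\re\tau>0$ by analyticity.

The flux~(\ref{flux}) thus converges boundedly to $(1-\Lambda)h/2$ from the inside and to $-(1+\Lambda)h/2$ from the outside. We apply Green's identity on regions bounded by circles approaching $|{\bf x}|=1$ and take real parts:
\begin{align}
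\int_{|{\bf x}|<1}d^{2}x\left[\nabla U^{\ast}\cdot(\re A)\nabla U+t|U|^{2}\right]&=\frac{1-\Lambda}{2}\,\re\int_{0}^{2\pi}d\eta\,U^{\ast}h,\\
\int_{|{\bf x}|>1}d^{2}x\left[\nabla U^{\ast}\cdot(\re A)\nabla U+t|U|^{2}\right]&=\frac{1+\Lambda}{2}\,\re\int_{0}^{2\pi}d\eta\,U^{\ast}h.
\end{align}
The matrix $\re A$ is positive definite, and one of the factors $1\mp\Lambda$ is zero. So $U$ vanishes on one side of the circle and, by continuity, on the circle itself. The other identity then makes $U$ vanish everywhere. Since $h$ is the jump of the flux across the circle, $h=0$.

\end{document}
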